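\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of the strong Lefschetz property in degree $1$]{A short proof of the strong Lefschetz property in degree $1$ for jacobian rings of cubic fourfolds and other complete intersections}
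\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{\textit{2020 Mathematics Subject Classification}: Primary: 13E10; Secondary: 14J70, 14M10, 14J35\\
\textit{Keywords}: Lefschetz properties, complete intersections, jacobian rings, cubic fourfolds, hessians}

\begin{document}

\begin{abstract}
Bricalli and Favale proved that, in characteristic $0$, an Artinian complete intersection of six quadrics has the strong Lefschetz property in degree $1$. We give a short and elementary proof of their theorem, in which the geometric case analysis is replaced by one inequality between orders of vanishing. The same proof works in any number of variables and for generators of any common degree, hence for the jacobian ring of every smooth projective hypersurface of degree at least $3$.
\end{abstract}

\maketitle

\section*{Introduction}

This article is about standard Artinian Gorenstein algebras over a field $\bK$ of characteristic $0$, which we call \emph{SAGAs} as in \cite{BFP,BF}. We consider those of the form $R=\bK[x_0,\dots,x_n]/I$, where $I$ is generated by a regular sequence of $n+1$ forms of the same degree. The main examples come from geometry: the partial derivatives of the equation of a smooth hypersurface in $\bP^n$ form such a sequence, and $R$ is then the jacobian ring of the hypersurface. A smooth cubic fourfold gives six quadrics in six variables.

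Let $N$ be the degree of the socle of $R$. The \emph{strong Lefschetz property} ($SLP$) asks that $x^{N-2k}\cdot:R^k\to R^{N-k}$ be bijective for $x\in R^1$ general and all $k\leq N/2$. Conjecturally it holds for every complete intersection in characteristic $0$ (\cite[Conjecture 3.46]{bookLef}). Its first non-trivial instance, $k=1$, is denoted by $SLP_1$.
\medskip

Let us review the earlier work. The theorem of Gordan and Noether \cite{GN} on forms with vanishing hessian gives $SLP_1$ for all SAGAs of codimension at most $4$, while there are SAGAs of codimension $5$ for which it fails. For complete intersections of quadrics, Migliore and Nagel \cite{MN} showed that a general linear form is injective on $R^1$. In codimension $5$ these algebras have the weak Lefschetz property by Alzati and Re \cite{AR}, and $SLP$ by Bricalli, Favale and Pirola \cite{BFP}. Bricalli and Favale then proved $SLP_1$ in codimension $6$ (\cite[Theorem 3.1]{BF}), and this is the theorem that we reprove here. In arbitrary codimension, $SLP_1$ is known when the associated form of $R$ has non-zero discriminant (\cite{DIN}), and it is equivalent to the non-vanishing of the hessian of that form (\cite{MW}, see also \cite{Wang}). For recent progress on the weak Lefschetz property we refer to \cite{BMMN}.
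\medskip

Our argument does not depend on the codimension or on the degree, so we obtain the following statement.

\begin{theorem*}[Theorem \ref{THM:main}]
Let $R$ be the quotient of $\bK[x_0,\dots,x_n]$, $n\geq 1$, by a regular sequence of $n+1$ forms of the same degree, at least $2$. Then $R$ satisfies $SLP_1$. In particular, for six quadrics in six variables, $x^4\cdot:R^1\to R^5$ is bijective for $x\in R^1$ general.
\end{theorem*}

As far as we know, the general statement is new, already for seven quadrics.

The proof in \cite{BF} studies the correspondence $\{x^4y=0\}\subset\bP^5\times\bP^5$. The dimensions of the image and of the fibers of a projection are bounded, by means of projective duality among other things, and the remaining pairs of dimensions are excluded by three different arguments on tangent spaces. From that approach we keep only two elementary facts, and we reprove each in a few lines. One is a bound for the number of independent linear forms that annihilate an element of $R$ (\cite[Proposition 4.1]{BFP}). The other is the Gordan--Noether identity, in the form given to it in \cite[Section 2]{BFP}.

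Everything else is replaced by Proposition \ref{PROP:order}. For six quadrics it says that, if $u$ is a linear form depending on six parameters and on a variable $t$, then the order of vanishing of $u^6$ at $t=0$ is at most that of the jacobian determinant of $u$ with respect to the parameters. If $SLP_1$ failed, the Gordan--Noether identity would provide a $u$ for which the first order is $6$ and the second is at most $5$.
\medskip

Two further earlier ideas lie behind this proof, although no result about them is used. Proposition \ref{PROP:order} was suggested by Fedorchuk's theorem on the semistability of associated forms \cite{Fed} and by the inequality defining log canonical singularities; elementary divisors take here the place of the weights of a one-parameter subgroup. Moreover, the jacobian matrix to which we apply it is classical in the theory of Gordan and Noether, where it is normalized so as to be nilpotent (see \cite{dB}). We normalize it instead so as to have non-zero trace.
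\medskip

The article is organized as follows. Section \ref{SEC:prelim} fixes the notation and proves the two known lemmas. Section \ref{SEC:main} contains the proof of the theorem, and Section \ref{SEC:conseq} records two consequences.

\section{Notation and preliminary results}
\label{SEC:prelim}

The field $\bK$ has characteristic $0$ and need not be algebraically closed. We write $R^s$ for the part of degree $s$ of a graded algebra $R$, and we set
$$K^1_\eta:=\{v\in R^1\,|\,\eta v=0\}\qquad\mbox{for }\eta\in R^s.$$

\begin{definition}
Let $e\geq 1$. A {\bf complete intersection SAGA} of codimension $m$, {\bf presented in degree $e+1$}, is the quotient of a polynomial ring in $m$ variables by a regular sequence of $m$ forms of degree $e+1$.
\end{definition}

By a classical theorem of Macaulay (see, for example, \cite{bookLef}), such an algebra $R$ vanishes in degrees greater than $N=em$ and satisfies {\bf Gorenstein duality}: $R^N$ has dimension $1$ and the product $R^s\times R^{N-s}\to R^N$ is a perfect pairing for $0\leq s\leq N$.

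From now on $R=\bK[x_0,\dots,x_n]/I$ is a complete intersection SAGA of codimension $n+1\geq 2$ presented in degree $e+1$. Thus $x_0,\dots,x_n$ is a basis of $R^1$ and
$$N=e(n+1).$$
The case treated in \cite[Theorem 3.1]{BF} is $e=1$, $n=5$, $N=6$.

\begin{lemma}[{\cite[Proposition 4.1]{BFP}}]
\label{LEM:kernel}
If $\eta\in R^s$ is not zero, then $\dim K^1_\eta\leq s/e$.
\end{lemma}

\begin{proof}
Set $W=K^1_\eta$ and $r=\dim W$. The Artinian algebra $R/(W)$ is the quotient of a polynomial ring in $n+1-r$ variables by forms of degree $e+1$. As the field is infinite, $n+1-r$ general linear combinations of these forms are a regular sequence. Hence $R/(W)$ vanishes in degrees greater than $e(n+1-r)=N-er$.

By Gorenstein duality there is $\zeta\in R^{N-s}$ with $\eta\zeta\neq 0$. Since $\eta$ annihilates the ideal $(W)$, the class of $\zeta$ in $R/(W)$ is not zero. Therefore $N-s\leq N-er$.
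\end{proof}

In order to differentiate with respect to a linear form, we treat its coefficients as indeterminates.

\begin{construction}
\label{CONSTR:generic}
Let $\bL=\bK(a_0,\dots,a_n)$ be the field of rational functions in $n+1$ variables, and set
$$A=R\otimes_\bK\bL,\qquad \xi=a_0x_0+\dots+a_nx_n\in A^1.$$
The algebra $A$ is a complete intersection SAGA over $\bL$, defined by the same forms as $R$, so Gorenstein duality and Lemma \ref{LEM:kernel} apply to it. We have $\xi^N\neq 0$: as a polynomial in the $a_j$, its coefficients are non-zero multiples of the monomials of degree $N$ in the $x_j$, and these span $R^N$.

Let $t$ be one more variable. The derivations $\partial_j=\partial/\partial a_j$ of $\bL$ extend to derivations of $A[t]$ which vanish on $R$ and on $t$. In particular, $\partial_j\xi=x_j$. For $u=\sum_i u_ix_i\in A^1[t]$, with $u_i\in\bL[t]$, we set
$$\Jac(u)=(\partial_ju_i)_{0\leq i,j\leq n}.$$
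Identifying $A^1[t]$ with $\bL[t]^{n+1}$ through the basis $x_0,\dots,x_n$, the columns of this matrix are $\partial_0u,\dots,\partial_nu$. Finally, for a non-zero $f$ in $A[t]$ or in $\bL[t]$, we denote by $\ord(f)$ the largest $c$ such that $t^c$ divides $f$.
\end{construction}

The next lemma is the Gordan--Noether identity. Its proof is the ``ker-coker'' argument of \cite[Section 2]{BFP}, written with derivations.

\begin{lemma}
\label{LEM:GN}
If $y\in A^1$ satisfies $\xi^{N-2}y=0$, then $(y+t\xi)^N=t^N\xi^N$.
\end{lemma}

\begin{proof}
Suppose that $\xi^iy^j=0$, with $i,j\geq 1$ and $i+j=N-1$. For every $k$ we have
$$0=y\,\partial_k(\xi^iy^j)=i\,x_k\,\xi^{i-1}y^{j+1}+j\,\xi^iy^j\,\partial_ky=i\,x_k\,\xi^{i-1}y^{j+1},$$
so $\xi^{i-1}y^{j+1}=0$ by Gorenstein duality. Starting from $\xi^{N-2}y=0$, we get by induction that all monomials of degree $N-1$ in $\xi$ and $y$ which involve $y$ are zero. The same then holds in degree $N$, and the binomial formula gives the claim.
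\end{proof}

\section{Strong Lefschetz property in degree $1$}
\label{SEC:main}

We can now prove the main result.

\begin{theorem}
\label{THM:main}
Let $R$ be a complete intersection SAGA of codimension $n+1\geq 2$ presented in degree $e+1\geq 2$, and let $N=e(n+1)$. Then $x^{N-2}\cdot:R^1\to R^{N-1}$ is an isomorphism for $x\in R^1$ general.
\end{theorem}

The proof uses the inequality
\begin{equation}
\label{EQ:order}
\ord(u^N)\leq e\cdot\ord(\det\Jac(u)),
\end{equation}
valid for all $u\in A^1[t]$ such that $u^N$ and $\det\Jac(u)$ are not zero. It does not involve Lefschetz properties, and we prove it in Subsection \ref{SUBSEC:order} as Proposition \ref{PROP:order}.

\begin{proof}[Proof of Theorem \ref{THM:main}]
Fix bases of $R^1$ and $R^{N-1}$, which have the same dimension. The determinant of $\xi^{N-2}\cdot:A^1\to A^{N-1}$ is a polynomial in $a_0,\dots,a_n$, whose value at the coordinates of $x\in R^1$ is the determinant of $x^{N-2}\cdot:R^1\to R^{N-1}$. We must show that this polynomial is not zero. If it is zero, there exists a non-zero $y=\sum_i y_ix_i\in A^1$ such that $\xi^{N-2}y=0$.

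We may assume that $\tr\Jac(y)=\sum_i\partial_iy_i$ is not zero. Indeed, if it vanishes, we choose $k$ with $y_k\neq 0$ and replace $y$ by $a_ky$, for which
$$\tr\Jac(a_ky)=a_k\tr\Jac(y)+y_k=y_k\neq 0.$$

Now take $u=y+t\xi$. By Lemma \ref{LEM:GN} we have $u^N=t^N\xi^N\neq 0$, so $\ord(u^N)=N$. On the other hand, the polynomial
$$\det\Jac(u)=\det\big(t\,\mathrm{Id}+\Jac(y)\big)=t^{n+1}+\big(\tr\Jac(y)\big)\,t^n+\cdots+\det\Jac(y)$$
has a non-zero coefficient in degree $n$, so its order is at most $n$. Then \eqref{EQ:order} gives $e(n+1)=N\leq en$, a contradiction.
\end{proof}

For $e=1$ and $n=5$ we recover the theorem of Bricalli and Favale.

\begin{corollary}[{\cite[Theorem 3.1]{BF}}]
If $R$ is a complete intersection SAGA of codimension $6$ presented by quadrics, for instance the jacobian ring of a smooth cubic fourfold, then $x^4\cdot:R^1\to R^5$ is an isomorphism for $x\in R^1$ general.
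\end{corollary}

\subsection{An inequality between orders of vanishing}
\label{SUBSEC:order}

It remains to prove \eqref{EQ:order}. We do so by bounding how much the order can grow from one power of $u$ to the next.

\begin{proposition}
\label{PROP:order}
Let $u\in A^1[t]$ be such that $u^N\neq 0$ and $\det\Jac(u)\neq 0$. Then
$$\ord(u^N)\leq e\cdot\ord(\det\Jac(u)).$$
\end{proposition}

\begin{proof}
Put $\Jac(u)$ in Smith normal form over $\bL[t]$: there are $P,Q\in\mathrm{GL}_{n+1}(\bL[t])$ and non-zero polynomials $p_0\,|\,p_1\,|\cdots|\,p_n$ such that
$$\Jac(u)\,Q=P\,\diag(p_0,\dots,p_n).$$
Set $b_i=\ord(p_i)$ and let $w_0,\dots,w_n\in A^1[t]$ be the columns of $P$. Each $p_iw_i$ is then an $\bL[t]$-linear combination of $\partial_0u,\dots,\partial_nu$. Since $\det P$ and $\det Q$ are non-zero elements of $\bL$, the values $w_0(0),\dots,w_n(0)$ at $t=0$ form a basis of $A^1$, and we have
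$$b_0\leq\dots\leq b_n,\qquad b_0+\dots+b_n=\ord(\det\Jac(u)).$$

Set $c_s=\ord(u^s)$ for $0\leq s\leq N$. We claim that
\begin{equation}
\label{EQ:step}
c_{s+1}-c_s\leq b_{\lfloor s/e\rfloor}\qquad\mbox{for }0\leq s\leq N-1.
\end{equation}
Let $\eta\in A^s\setminus\{0\}$ be the coefficient of $t^{c_s}$ in $u^s$. By Lemma \ref{LEM:kernel}, $\eta$ cannot annihilate $\lfloor s/e\rfloor+1$ independent elements of $A^1$, so $\eta\,w_i(0)\neq 0$ for some $i\leq\lfloor s/e\rfloor$. For this $i$ we have
$$\ord(u^s\,p_iw_i)=c_s+b_i.$$
On the other hand, since $\partial_jt=0$, all the elements
$$u^s\,\partial_ju=\frac{1}{s+1}\,\partial_j(u^{s+1}),\qquad j=0,\dots,n,$$
are divisible by $t^{c_{s+1}}$, and so is their $\bL[t]$-linear combination $u^s\,p_iw_i$. Hence $c_{s+1}\leq c_s+b_i\leq c_s+b_{\lfloor s/e\rfloor}$, which is \eqref{EQ:step}.

As $s$ runs from $0$ to $N-1$, the index $\lfloor s/e\rfloor$ takes each of the values $0,\dots,n$ exactly $e$ times. Since $c_0=0$, adding up the inequalities \eqref{EQ:step} gives $c_N\leq e(b_0+\dots+b_n)$, as required.
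\end{proof}

\section{Some consequences in arbitrary codimension and degree}
\label{SEC:conseq}

We keep the hypotheses of Theorem \ref{THM:main}, which are satisfied by the jacobian ring of any smooth hypersurface of degree $e+2$ in $\bP^n$. For quadrics, with $k\in\{2,3,4\}$ and $n\geq k+1$, the following statement is \cite[Theorem 5.1]{BF}.

\begin{corollary}
For $x\in R^1$ general, the map $x^k\cdot:R^1\to R^{k+1}$ has maximal rank for every $k\geq 0$.
\end{corollary}

\begin{proof}
For $k\leq N-2$ the map is injective by Theorem \ref{THM:main}. For $k=N-1$ it is surjective because $x^N\neq 0$, and for $k\geq N$ its target is zero.
\end{proof}

Let $\sigma$ be a generator of $R^N$. Up to a scalar, the \emph{associated form} of $R$ (see \cite{AI}) is the polynomial $F\in\bK[a_0,\dots,a_n]$ defined by $\xi^N=F\sigma$. The hessian criterion of \cite{MW} turns Theorem \ref{THM:main} into the following.

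\begin{corollary}
The hessian determinant of the associated form of $R$ is not identically zero.
\end{corollary}

\begin{proof}
We have $(\partial_i\partial_jF)\,\sigma=N(N-1)\,\xi^{N-2}x_ix_j$. So the hessian matrix of $F$ is a non-zero multiple of the matrix of the bilinear form $(v,w)\mapsto\xi^{N-2}vw$ on $A^1$. This form is non-degenerate by Theorem \ref{THM:main} and Gorenstein duality.
\end{proof}

\begin{remark}
Lemma \ref{LEM:GN} holds for every SAGA. The assumption on the generators of $I$ enters only through Lemma \ref{LEM:kernel} and the equality $N=e(n+1)$. The final count in Proposition \ref{PROP:order} needs the generators to have the same degree, and we make no claim about complete intersections with generators of different degrees.
\end{remark}

\end{document}
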